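# A short proof of the sharp Bergman–Szegő comparison on pseudoconvex domains with $C^2$ boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xing proved that on every bounded pseudoconvex domain with $C^2$ boundary, the Bergman and Szegő kernels satisfy $K/S\le C_\alpha\,\delta^{-1}|\log\delta|^{1/\alpha}$ for each $\alpha\in(0,1)$, together with a weighted version. We give a short proof of both results whose only non-elementary ingredient is Hörmander's $L^2$ theorem. The proof also reaches the optimal exponent $\alpha=1$. As a by-product we obtain $S\ge c/\delta$, which answers a question of Ohsawa.

## 1. Introduction

Throughout, $\Omega\subset\mathbb C^n$ is a bounded pseudoconvex domain with $C^2$ boundary, and $\delta$ is the signed distance to $\partial\Omega$, positive in $\Omega$. For $w\in\Omega$ and $t>-1$, put

$$
K_t(w)=\sup\Big\{|f(w)|^2: f\in\mathcal O(\Omega),\ \int_\Omega|f|^2\delta^t\,dV\le1\Big\},\qquad K=K_0,
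$$

$$
S(w)=\sup\big\{|f(w)|^2: f\in\mathcal O(\Omega),\ \|f\|_{H^2}\le1\big\},\qquad
\|f\|_{H^2}^2=\limsup_{s\downarrow0}\int_{\{\delta=s\}}|f|^2\,d\sigma .
$$

These are the weighted Bergman, Bergman and Szegő kernels on the diagonal.

### Previous results

Stein [11, p. 20] asked how $K$ and $S$ are related. Chen and Fu [2] proved that, near the boundary,

$$
K/S\le C\,\delta^{-1}|\log\delta|^{1/\alpha}
$$

for some $\alpha\in(0,1]$, under an additional hypothesis called $\delta$-regularity. Xing [13, Theorems 1.1 and 1.3] removed that hypothesis. He proved the estimate for every $\alpha\in(0,1)$, and more generally

$$
K_t/S\le C\big(\delta^{-1}|\log\delta|^{1/\alpha}\big)^{1+t},
$$

locally uniformly in $t>-1$. He also showed by examples that the logarithmic factor for $t=0$ cannot be replaced by $H(|\log\delta|)$ for any positive nondecreasing $H(s)=o(s)$ [13, Proposition 4.1].

To my knowledge, Xing's is the only earlier proof in this generality. It rests on four substantial results:

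- Harrington's $W^1$ regularity theorem for weighted Bergman projections on $C^2$ domains [5];
- Chen's distance-weighted $\bar\partial$-estimate [1];
- the local Diederich–Fornæss barriers [3];
- boundary estimates for the pluricomplex Green function (see [2, §4]).

These are combined through a dyadic decomposition and an interpolation inequality between kernels.

### What is new

We prove the following without any of those tools.

**Theorem 1.** *For $w\in\Omega$ near $\partial\Omega$,*

$$
\frac{K(w)}{S(w)}\le C_\Omega\,\frac{|\log\delta(w)|}{\delta(w)} .
$$

*More generally, for every compact $I\subset(-1,\infty)$ there are $C,\delta_0>0$ such that*

$$
\frac{K_t(w)}{S(w)}\le C\left(\frac{|\log\delta(w)|}{\delta(w)}\right)^{1+t}
\qquad (t\in I,\ \ 0<\delta(w)<\delta_0).
$$

This contains both of Xing's theorems for all $\alpha<1$. It adds the endpoint $\alpha=1$, which for $t=0$ is optimal by his examples.

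The proof also settles Ohsawa's question [13, Question 1.2]; see also [12, Problem 2].

**Corollary 2.** *Near $\partial\Omega$ one has $S(w)\ge c_\Omega/\delta(w)$.*

Let $\nu$ be the inner normal at $w$. The proof has two steps. In §3 we show that no logarithm is needed if the Bergman kernel is evaluated slightly further inside:

$$
\varepsilon\,K(w+\varepsilon\nu)\le C\,S(w).
$$

In §4 we remove the shift by the maximum principle on the complex line $w+\mathbb C\nu$. The case $t<0$ needs one extra paragraph, given in §5.

Several devices in §3 are classical. Smoothing by inward translation goes back to Friedrichs. Absorbing commutators with a large weight $A|z|^2$ is Kohn's idea [7]. Alternately solving and smoothing follows the pattern of Nash–Moser iteration. We use these ideas, but none of the associated theorems.

Below, $C$ denotes constants depending only on $\Omega$, and on $I$ when $t$ is present.

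## 2. Standard facts

### The distance function

The function $\delta$ is $1$-Lipschitz. Near $\partial\Omega$ it is $C^2$ with $|\nabla\delta|=1$ [8]. Fix $0<\rho<1$ so small that on $\{|\delta|<10\rho\}$ these properties hold and the Hessian of $\delta$ has norm at most $1/(16\rho)$.

For $p\in\overline\Omega$ with $\delta(p)\le5\rho$, let $\nu_p=\nabla\delta(p)$, viewed as a unit vector in $\mathbb C^n$. If $R\le\rho$, then $|\nabla\delta-\nu_p|\le R/(4\rho)$ on $\overline B(p,4R)$. Hence, for $\zeta\in\mathbb C$,

$$
\delta(z+\zeta\nu_p)\ge\delta(z)+\operatorname{Re}\zeta-\frac{R|\zeta|}{4\rho}
\qquad\text{if } |z-p|+|\zeta|\le4R. \tag{1}
$$

For $\delta(p)>5\rho$, let $\nu_p$ be any unit vector. Then, for every $p\in\overline\Omega$,

$$
z+sy\in\Omega\qquad\text{if } z\in\Omega\cap B(p,3\rho),\quad 0\le s\le\rho,\quad |y-\nu_p|\le\tfrac12. \tag{2}
$$

This follows from (1) with $R=\rho$ when $\delta(p)\le5\rho$, and from $B(p,5\rho)\subset\Omega$ otherwise.

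Let $X$ be a $C^1$ vector field on $\overline\Omega$ equal to $-\nabla\delta$ where $\delta\le\rho$. The divergence theorem for $|g|^2X$ on $\{\delta>s\}$ gives

$$
\int_{\{\delta=s\}}|g|^2\,d\sigma\le C\int_\Omega\big(|g|^2+|g||\nabla g|\big)\,dV
\qquad (g\in C^1(\overline\Omega),\ 0<s<\rho). \tag{3}
$$

### Hörmander's theorem

We use [6, Theorem 2.2.1′] in the following form. Suppose that $A>0$, that $\varphi-A|z|^2$ is plurisubharmonic on $\Omega$, and that $v$ is a $\bar\partial$-closed $(0,1)$-form with $\int_\Omega|v|^2e^{-\varphi}dV<\infty$. Then $\bar\partial u=v$ has a solution with

$$
\int_\Omega|u|^2e^{-\varphi}\,dV\le\frac2A\int_\Omega|v|^2e^{-\varphi}\,dV.
$$

Write $\|u\|_A^2=\int_\Omega|u|^2e^{-A|z|^2}dV$.

**Lemma 3.** *Let $a\in\Omega$, and let $v$ be a $\bar\partial$-closed $(0,1)$-form in $L^2(\Omega)$ that vanishes on $\Omega\cap B(a,R)$. For each $A>0$ there is $u$ with*

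$$
\bar\partial u=v,\qquad u(a)=0,\qquad \|u\|_A\le C R^{-n}A^{-1/2}\|v\|_A .
$$

*Proof.* Take $\varphi=A|z|^2+2n\log|z-a|$. The estimate holds with $C=\sqrt2\,(\operatorname{diam}\Omega)^n$. The solution is holomorphic near $a$, where $|z-a|^{-2n}$ is not integrable, so $u(a)=0$. ∎

## 3. The shifted comparison

From now on, $w\in\Omega$ satisfies $\delta(w)\le\rho$, and $\nu=\nu_w$.

**Proposition 4.** *There is $\varepsilon_0\in(0,\rho/4]$, depending only on $\Omega$, such that*

$$
\varepsilon\,K(w+\varepsilon\nu)\le C\,S(w)\qquad(0<\varepsilon\le\varepsilon_0).
$$

The idea is to translate a holomorphic $L^2$ function inward by $\varepsilon$, so that its boundary norm becomes $O(\varepsilon^{-1/2})$. Patching the local translates creates a $\bar\partial$-error. We correct it by Lemma 3, translate the correction by a much smaller amount, and repeat.

*Proof.* **Smoothing.** Fix points $p_1,\dots,p_J\in\overline\Omega$ and functions $\eta_j\in C_c^\infty(B(p_j,3\rho))$ whose sum is $1$ on $\overline\Omega$. Put $p_0=w$. Let $\chi_0\in C_c^\infty(B(w,3\rho))$ be a translate of a fixed cutoff function, equal to $1$ on $B(w,2\rho)$, and put $\chi_j=(1-\chi_0)\eta_j$ for $j\ge1$. Then $\sum_{j=0}^J\chi_j=1$ on $\Omega$, and the $C^2$ norms of the $\chi_j$ are bounded independently of $w$.

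Fix a radial function $\theta\ge0$ in $C_c^\infty(B(0,\frac12))$ with integral $1$. For $u\in L^2(\Omega)$, extended by zero, set

$$
M_ju(z)=\int u(z+\varepsilon y)\,\theta(y-\nu_{p_j})\,dV(y),\qquad
T_\varepsilon u=\sum_{j=0}^J\chi_jM_ju\in C^\infty(\mathbb C^n).
$$

On forms, $M_j$ acts coefficientwise.

Let $A\ge1$ and $0<\varepsilon\le\varepsilon_0:=\min(\rho/4,1/A)$. Write

$$
\|\cdot\|=\|\cdot\|_A,\qquad [g]_\varepsilon=\|g\|+\varepsilon\|\nabla g\|.
$$

By (2), on $U_j=\Omega\cap B(p_j,3\rho)$ the operator $M_j$ uses only values inside $\Omega$, so there it commutes with derivatives. Since $A\varepsilon\le1$, a translation of length at most $2\varepsilon$ changes the weight $e^{-A|z|^2}$ on $\Omega$ by a factor bounded independently of $A$. Apply Minkowski's inequality to the definition of $M_j$ and to the formulas

$$
\nabla M_ju(z)=-\frac1\varepsilon\int u(z+\varepsilon y)\,\nabla\theta(y-\nu_{p_j})\,dV(y),
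$$

$$
M_jv(z)-v(z)=\int\!\!\int_0^\varepsilon (y\cdot\nabla v)(z+sy)\,ds\;\theta(y-\nu_{p_j})\,dV(y),
$$

where $z\in U_j$ and $v$ is smooth on $\overline\Omega$. With the norms on the left taken over $U_j$, we obtain

$$
[M_ju]_\varepsilon\le C\|u\|,\qquad [v-M_jv]_\varepsilon\le C\varepsilon\|\nabla v\|.
$$

If $u\in L^2(\Omega)$ and $v=\bar\partial u$ is smooth on $\overline\Omega$, then

$$
\bar\partial(u-T_\varepsilon u)=\sum_j\big(\chi_j\,(v-M_jv)-(M_ju)\,\bar\partial\chi_j\big)
$$

on $\Omega$. Therefore

$$
[T_\varepsilon u]_\varepsilon\le C_0\|u\|,\qquad
[\bar\partial(u-T_\varepsilon u)]_\varepsilon\le C_0\big(\|u\|+\varepsilon\|\nabla\bar\partial u\|\big), \tag{4}
$$

where **$C_0$ does not depend on $A$**, $\varepsilon$ or $w$. Enlarge $C_0$ so that it exceeds both $1$ and the constant $C\rho^{-n}$ of Lemma 3. Now fix

$$
\lambda=\frac1{4C_0^4},\qquad A=\lambda^{-2}.
$$

This also fixes $\varepsilon_0$.

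**Iteration.** Let $f\in\mathcal O(\Omega)$ with $\int_\Omega|f|^2dV\le1$. Put $\varepsilon_k=\lambda^k\varepsilon$ and $w_k=w+\varepsilon_k\nu$. Starting from $u_0=f$, we construct functions $u_k\in L^2(\Omega)$ such that $\bar\partial u_k$ is smooth on $\overline\Omega$ and vanishes on $\Omega\cap B(w,\rho+4\varepsilon_k)$.

Given $u_k$, let $g_k=T_{\varepsilon_k}u_k$. Since $\chi_0=1$ on $B(w,2\rho)$, the mean value property gives

$$
g_k(z)=u_k(z+\varepsilon_k\nu)\qquad\text{on }\Omega\cap B(w,\rho+2\varepsilon_k). \tag{5}
$$

So $g_k$ and $u_k$ are both holomorphic on this set. The ball in (5) contains $B(w,\rho+4\varepsilon_{k+1})$, and hence $B(w_{k+1},\rho)$. Lemma 3 therefore provides $u_{k+1}$ with

$$
\bar\partial u_{k+1}=\bar\partial(u_k-g_k),\qquad u_{k+1}(w_{k+1})=0,\qquad
\|u_{k+1}\|\le C_0\lambda\|\bar\partial u_{k+1}\|.
$$

This completes the induction step.

Let $E_k=\|u_k\|+\varepsilon_k\|\nabla\bar\partial u_k\|$. Then $E_0\le1$, and (4) gives

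$$
E_{k+1}\le C_0\lambda\,[\bar\partial u_{k+1}]_{\varepsilon_k}\le C_0^2\lambda E_k=\tfrac12\sqrt\lambda\,E_k .
$$

Thus $E_k\le 2^{-k}\lambda^{k/2}$. By (4) again,

$$
\varepsilon_k^{-1/2}[g_k]_{\varepsilon_k}\le C_0\,2^{-k}\varepsilon^{-1/2}. \tag{6}
$$

**Summation.** The functions $g_0+\dots+g_{k-1}+u_k$ are holomorphic on $\Omega$ by construction. They converge in $L^2(\Omega)$ to $F=\sum_{k\ge0}g_k$, so $F$ is holomorphic. Each $g_k$ is holomorphic on $\Omega\cap B(w,\rho)$, so the series converges pointwise there. By (5),

$$
F(w)=\sum_{k\ge0}u_k(w_k)=f(w+\varepsilon\nu).
$$

Since $A$ is now fixed, $\|\cdot\|$ is equivalent to the unweighted $L^2$ norm. Also $|F|\le\sum_k|g_k|$ almost everywhere. So for almost every $s\in(0,\rho)$, estimates (3) and (6) give

$$
\|F\|_{L^2(\{\delta=s\})}\le\sum_k\|g_k\|_{L^2(\{\delta=s\})}
\le C\sum_k\varepsilon_k^{-1/2}[g_k]_{\varepsilon_k}\le C\varepsilon^{-1/2}.
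$$

The left side is continuous in $s$, so $\|F\|_{H^2}^2\le C/\varepsilon$. Hence $|f(w+\varepsilon\nu)|^2=|F(w)|^2\le CS(w)/\varepsilon$. Take the supremum over $f$. ∎

## 4. Removing the shift

The usual cutoff argument extends Proposition 4 to complex shifts. Let

$$
G=\{\zeta=x+iy:\ 0<x\le\varepsilon_0,\ |\zeta|^2\le\rho x\}.
$$

**Lemma 5.** *If $\zeta=x+iy\in G$, then $w+\zeta\nu\in\Omega$, and every $f\in\mathcal O(\Omega)$ satisfies*

$$
|f(w+\zeta\nu)|^2\le C\Big(\frac{|\zeta|}x\Big)^{2n+2}\,\frac{S(w)}x\int_{\{\delta>x/4\}}|f|^2\,dV .
$$

*Proof.* Put $a=w+\frac x2\nu$, $\xi=\zeta-\frac x2$ and $R=\rho x/|\zeta|$, so that $|\xi|\le|\zeta|\le R\le\rho$. For $z\in\Omega\cap B(a,2R)$, inequality (1) gives

$$
\delta(z+\xi\nu)>\frac x2-\frac{R|\zeta|}{4\rho}=\frac x4.
$$

So $h(z)=f(z+\xi\nu)$ is holomorphic on $\Omega\cap B(a,2R)$.

Choose $\chi\in C_c^\infty(B(a,2R))$ equal to $1$ on $B(a,R)$, with $|\nabla\chi|\le C/R$. Apply Lemma 3 to $v=\bar\partial(\chi h)=h\,\bar\partial\chi$ with $A=1$. Then $\chi h-u$ is holomorphic on $\Omega$, takes the value $f(w+\zeta\nu)$ at $a$, and satisfies

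$$
\int_\Omega|\chi h-u|^2\,dV\le CR^{-2n-2}\int_{\{\delta>x/4\}}|f|^2\,dV.
$$

Finally, $K(a)\le CS(w)/x$ by Proposition 4. ∎

**Proof of Theorem 1.** Let $t\in I$ and $f\in\mathcal O(\Omega)$ with $\int_\Omega|f|^2\delta^t\,dV\le1$. Then

$$
|f(w+\zeta\nu)|\le C\Big(\frac{|\zeta|}x\Big)^{n+1}x^{-(1+t)/2}\,S(w)^{1/2}
\qquad(\zeta=x+iy\in G). \tag{7}
$$

For $t\ge0$, and in particular in the unweighted case, this is immediate from Lemma 5. For $t<0$ it is proved in §5.

Let $d=\delta(w)/2$ be small. For $|\zeta|\le1$, the mean value inequality on $B(w+d\zeta\nu,d/2)$ gives

$$
|f(w+d\zeta\nu)|\le Cd^{-n-t/2}\le d^{-m},
$$

where $m>0$ depends only on $n$ and $I$. Let $N\ge4$ be the least integer with $(3/2)^{N/2}\ge d^{-m}$. Then $N\le C|\log d|$, so $Nd\le\rho$ and $d/N\le\varepsilon_0$ for small $d$.

We apply the maximum principle to

$$
\Phi(\zeta)=\frac{f(w+d\zeta\nu)}{(1-\zeta)^N\,(2-N\zeta)^{n+1}}
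\qquad\text{on }\{|\zeta|\le1,\ \operatorname{Re}\zeta\le1/N\}.
$$

The boundary of this region consists of an arc and a chord.

- On the arc $|\zeta|=1$, we have $|1-\zeta|^2=2-2\operatorname{Re}\zeta\ge3/2$ and $|2-N\zeta|\ge1$. Hence $|\Phi|\le1$.
- On the chord $\operatorname{Re}\zeta=1/N$, we have $|1-\zeta|^N\ge(1-1/N)^N\ge1/4$ and $|2-N\zeta|=|N\zeta|$. Also $d\zeta\in G$, because $|d\zeta|^2\le d^2\le\rho d/N$. Applying (7) at $d\zeta$ gives $|\Phi|\le C(N/d)^{(1+t)/2}S(w)^{1/2}$.

Since $\Phi(0)=2^{-n-1}f(w)$, taking the supremum over $f$ yields

$$
K_t(w)\le C\max\big\{1,\ (N/d)^{1+t}S(w)\big\}.
$$

Constant functions show that $S(w)\ge1/\sigma(\partial\Omega)$, so the first term is bounded by a constant multiple of the second. Since $N/d\le C|\log\delta(w)|/\delta(w)$, the theorem follows. ∎

## 5. Negative weights and Ohsawa's question

**Proof of (7) for $-1<t<0$.** Let $f'\in\mathcal O(\Omega)$ be the complex derivative of $f$ in the fixed direction $\nu$. Cauchy's estimate gives

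$$
|f'(z)|^2\delta(z)^{2+t}\le C\,\delta(z)^{-2n}\int_{B(z,\delta(z)/2)}|f|^2\delta^t\,dV.
$$

On this ball $\delta$ is comparable to $\delta(z)$. So Fubini's theorem gives $\int_\Omega|f'|^2\delta^{2+t}\,dV\le C$, and hence

$$
\int_{\{\delta>s/4\}}|f'|^2\,dV\le Cs^{-2-t}.
$$

Since $t<0$, we also have $\int_\Omega|f|^2\,dV\le C$.

Let $\zeta=x+iy\in G$. The points $s+iy$ with $x\le s\le\varepsilon_0$ lie in $G$, because $\rho s-s^2$ increases on $[0,\varepsilon_0]$. They satisfy $|s+iy|/s\le|\zeta|/x$. Apply Lemma 5 to $f$ at $\varepsilon_0+iy$, and to $f'$ along this segment. Integrating along the segment gives

$$
|f(w+\zeta\nu)|\le C\Big(\frac{|\zeta|}x\Big)^{n+1}S(w)^{1/2}\Big(1+\int_x^{\varepsilon_0}s^{-(3+t)/2}\,ds\Big).
$$

The last factor is at most $\big(1+\frac2{1+t}\big)x^{-(1+t)/2}$. This proves (7), uniformly for $t\in I\cap(-1,0)$. ∎

**Proof of Corollary 2.** On a bounded pseudoconvex domain with $C^2$ boundary, $K\ge c\,\delta^{-2}$ near the boundary. This is a standard consequence of the Ohsawa–Takegoshi theorem [9] (see also [4], and [10] for earlier bounds), and it is used only here. Apply Proposition 4 with $\varepsilon=\delta(w)\le\varepsilon_0$. Since $\delta(w+\varepsilon\nu)\le2\varepsilon$,

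$$
S(w)\ge C^{-1}\varepsilon\,K(w+\varepsilon\nu)\ge \frac{c_\Omega}{\delta(w)}. \qquad ∎
$$

## References

1. B.-Y. Chen, *Weighted Bergman spaces and the $\bar\partial$-equation*, Trans. Amer. Math. Soc. 366 (2014), 4127–4150.
2. B.-Y. Chen and S. Fu, *Comparison of the Bergman and Szegö kernels*, Adv. Math. 228 (2011), 2366–2384; arXiv:1006.4169.
3. K. Diederich and J. E. Fornæss, *Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions*, Invent. Math. 39 (1977), 129–141.
4. S. Fu, *A sharp estimate on the Bergman kernel of a pseudoconvex domain*, Proc. Amer. Math. Soc. 121 (1994), 979–980.
5. P. S. Harrington, *Sobolev estimates for the Cauchy–Riemann complex on $C^1$ pseudoconvex domains*, Math. Z. 262 (2009), 199–217.
6. L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965), 89–152.
7. J. J. Kohn, *Global regularity for $\bar\partial$ on weakly pseudo-convex manifolds*, Trans. Amer. Math. Soc. 181 (1973), 273–292.
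8. S. G. Krantz and H. R. Parks, *Distance to $C^k$ hypersurfaces*, J. Differential Equations 40 (1981), 116–120.
9. T. Ohsawa and K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. 195 (1987), 197–204.
10. T. Ohsawa, *Boundary behavior of the Bergman kernel function on pseudoconvex domains*, Publ. Res. Inst. Math. Sci. 20 (1984), 897–902.
11. E. M. Stein, *Boundary Behavior of Holomorphic Functions of Several Complex Variables*, Princeton University Press, 1972.
12. J. Wu and X. Xing, *Boundary behavior of the Szegö kernel*, arXiv:2106.03117.
13. X. Xing, *Comparison of the Bergman and Szegő kernels on arbitrary bounded pseudoconvex domains with $C^2$ boundary*, arXiv:2610.31043.
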